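\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\divv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{On a bound of Batyrev--Casagrande type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Fano $n$-fold with quotient singularities such that $mK_X$ is Cartier. We prove that a log canonical boundary $B$ with $-(K_X+B)$ nef has $O_m(n^m)$ components of coefficient one, and that the exponent is optimal for every $m$. This determines the order of growth of the Picard number of $\Qq$-factorial toric Fano varieties of any fixed Gorenstein index. The examples also show that Casagrande's bound on the Lefschetz defect has no analogue in index two or higher.
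\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\Cc$.

Let $X$ be a Fano variety of dimension $n$ and Picard number $\rho(X)$. Two theorems of Casagrande restrict the divisors on $X$. The first, which proves a conjecture of Batyrev, says that $\rho(X)\le 2n$ when $X$ is toric, $\Qq$-factorial and Gorenstein \cite{Cas06}. Equivalently, the toric boundary has at most $3n$ components. The second concerns the Lefschetz defect
$$\delta(X):=\max_{E}\ \dim\ker\bigl(N^1(X)\to N^1(E)\bigr),$$
where $E$ runs over the prime divisors of $X$. It says that $\delta(X)\le 8$ when $X$ is smooth, whatever the dimension \cite{Cas12}.

Both statements fail for log del Pezzo surfaces. However, the Picard number of such a surface is bounded in terms of its Gorenstein index, the least $m$ such that $mK_X$ is Cartier \cite{Nik90}. This suggests the following question.

\begin{question}\label{q:main}
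Consider $\Qq$-factorial klt Fano $n$-folds $X$ of fixed Gorenstein index $m$.
\begin{enumerate}
\item How fast can $\rho(X)$ grow with $n$ when $X$ is toric? Is the growth linear?
\item Is $\delta(X)$ bounded independently of $n$?
\end{enumerate}
\end{question}

The earlier work in arbitrary dimension that we know of treats $m=1$. For smooth toric $X$, Voskresenskij and Klyachko gave a quadratic bound on $\rho(X)$ \cite{VK85}, and Debarre improved it to $O(n^{3/2})$ \cite{Deb03}. The bound $2n$ was extended to horospherical varieties by Pasquier \cite{Pas08} and to spherical varieties by Gagliardi and Hofscheier \cite{GH15}. Recently He and Nill removed $\Qq$-factoriality in the Gorenstein toric case \cite{HN26}. Della Noce proved $\delta(X)\le 8$ for $\Qq$-factorial Gorenstein canonical $X$ with finitely many non-terminal points \cite{DN14}.

We answer both parts of Question \ref{q:main} for every $m$. The upper bound needs no group action: the toric boundary may be replaced by any log canonical boundary with nef anti-log canonical divisor. Put
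$$\Phi(n,m):=(m+1)n+\sum_{k=1}^{m}(m+1-k)\,n(n-1)^{k-1}.$$
Thus $\Phi(n,1)=3n$, $\Phi(n,2)=n^2+4n$, and $\Phi(n,m)=n^m+O_m(n^{m-1})$ for $m\ge2$.

\begin{theorem}\label{thm:upper}
Let $X$ be a $\Qq$-factorial klt Fano variety of dimension $n$ such that $mK_X$ is Cartier. Let $(X,B)$ be an lc pair with $-(K_X+B)$ nef. Assume that $X$ has quotient singularities, or that $(X,B)$ is dlt. Then $\lfloor B\rfloor$ has at most $\Phi(n,m)$ irreducible components.
\end{theorem}

One cannot drop $\Qq$-factoriality: the fan over the faces of the cube $[-1,1]^n$ gives a Gorenstein toric Fano variety with $2^n$ invariant prime divisors. The exponent $m$ cannot be lowered either, even if one counts only pairwise disjoint components.

\begin{theorem}\label{thm:lower}
Let $m\ge 2$ and $n\ge 40m\max\{m,5\}$. There is a $\Qq$-factorial toric Fano $n$-fold of Gorenstein index $m$ which contains $\lfloor n/(40m)\rfloor^m$ pairwise disjoint invariant prime divisors.
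\end{theorem}

Theorem \ref{thm:upper} is deduced from a more precise statement, Theorem \ref{thm:distance}. Let us sketch the argument. The minimal lc centers of $(X,B)$ play the role of the vertices of the moment polytope. By the connectedness principle they form a graph of valence at most $n$. To a vertex $W$ and a component $D_i$ of $\lfloor B\rfloor$ we attach the threshold beyond which $W$ lies in the stable base locus of $-mK_X-tD_i$. This threshold is an integer, and it is at least the distance from $W$ to $D_i$ in the graph. On the other hand, there is a vertex at which the average threshold is at most $m$. Few components can be that close to one vertex.

Several ingredients come from earlier work. The choice of the vertex generalizes the choice of a special facet in \cite{Cas06}; we make it on the spectrum of a multi-section ring, in the spirit of \cite{BMSZ18}. Integrality is proved by a variant of the proof of the rationality theorem \cite[\S3.4]{KM98}. To compare thresholds with distances we follow the lc centers along an MMP which is positive on the boundary, a technique of \cite{KK10,HH19}, and we apply Koll\'ar's theorem on $\Pp^1$-links.

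Together, the two theorems answer Question \ref{q:main}.

\begin{corollary}\label{cor:toric}
Fix $m\ge2$. Among the $\Qq$-factorial toric Fano $n$-folds of Gorenstein index $m$, the largest Picard number and the largest Lefschetz defect both have order $n^m$ as $n\to\infty$. In particular, already for $m=2$, the Picard number is not $O(n)$ and the Lefschetz defect is unbounded.
\end{corollary}

For varieties that need not be toric we obtain the following.

\begin{corollary}\label{cor:picard}
Under the assumptions of Theorem \ref{thm:upper},
$$\rho(X)\le \Phi(n,m)+\operatorname{rank}\operatorname{Cl}(X\setminus\lfloor B\rfloor).$$
\end{corollary}

Our method does not bound the last term. So it does not settle Debarre's question whether $\rho(X)\le 9n/2$ for every Fano manifold \cite[p.~122]{Deb03}.

\section{Preliminaries}

\subsection{Notation and conventions}
We follow the terminology of \cite{KM98,Kol13}. Boundaries have rational coefficients, and $A_{X,B}(w)$ is the log discrepancy of a divisorial valuation $w$. The stable base locus of a $\Qq$-divisor $M$ is $\Bb(M)$; it is all of $X$ if no multiple of $M$ is effective. A \emph{contraction} $\phi$ is a surjective projective morphism of normal varieties with connected fibers, and $\Exc(\phi)$ is the union of its positive-dimensional fibers.

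A \emph{Calabi--Yau pair} is a projective lc pair $(X,B)$ with $K_X+B\sim_\Qq0$. An lc center is always a proper subvariety. A \emph{stratum} is either an lc center or $X$ itself.

An lc pair has finitely many lc centers. An intersection of lc centers is a union of lc centers, and any union of lc centers is seminormal \cite{Amb11}. In particular, an lc center which meets a minimal lc center $W$ contains $W$.

A $\Qq$-factorial klt Fano variety is a Mori dream space \cite[Corollary 1.3.2]{BCHM10}, and we use freely the consequences of this given in \cite{HK00}. We also need two known results.

\begin{theorem}[{\cite[Theorem 18.22]{K92}}]\label{thm:sum}
Let $(X,\sum b_iB_i)$ be lc, where $K_X$ and the effective integral divisors $B_i$ are $\Qq$-Cartier. If every $B_i$ contains the subvariety $V$, then $\sum b_i\le\operatorname{codim}V$.
\end{theorem}

The reference treats a point, and the general case follows by taking hyperplane sections. Part (2) of the next theorem is all that we use about $\Pp^1$-links.

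\begin{theorem}[{\cite{KK10}, \cite[Proposition 4.37 and Theorem 4.40]{Kol13}}]\label{thm:links}
Let $(Y,B_Y)$ be a dlt Calabi--Yau pair.
\begin{enumerate}
\item If $\lfloor B_Y\rfloor$ is disconnected, then $(Y,B_Y)$ is plt and $\lfloor B_Y\rfloor$ has two components.
\item Let $g:Y\to Z$ be a contraction and $z\in Z$ a point, not necessarily closed. Let $U,V$ be lc centers whose images contain $z$, with $V$ minimal for this property. Then there are lc centers $V=V_1,\dots,V_q$ with $V_q\subset U$, and strata $U_a\supset V_a\cup V_{a+1}$, such that
$$g(V_a)=g(U_a)=g(V_{a+1})\qquad(1\le a<q).$$
\end{enumerate}
\end{theorem}

\subsection{The graph of minimal lc centers}
We say that a stratum $S$ \emph{covers} a minimal lc center $W$ if $S$ is minimal among the strata which strictly contain $W$.

\begin{lemma}\label{lem:centers}
Let $(X,B)$ be a Calabi--Yau pair and $\phi:X\to Z$ a contraction.
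\begin{enumerate}
\item If $S,T$ are lc centers and $\phi(S)\cap\phi(T)\ne\emptyset$, then $\phi(W)\subset\phi(T)$ for some minimal lc center $W\subset S$.
\item Let $W$ be a minimal lc center and $T$ an lc center, with $W\not\subset T$ and $\phi(W)\subset\phi(T)$. Then $\phi(S)=\phi(W)$ for some stratum $S$ covering $W$.
\item If $S$ covers a minimal lc center $W$, then $S$ strictly contains at most one lc center other than $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi:(Y,B_Y)\to(X,B)$ be a dlt modification and $g:=\phi\circ\pi$. The strata of $(X,B)$ are the images of those of $(Y,B_Y)$.

(1) Pick $z\in\phi(S)\cap\phi(T)$, and lc centers $S_Y,T_Y$ with images $S,T$. Let $V\subset S_Y$ be an lc center which is minimal subject to $z\in g(V)$. Theorem \ref{thm:links}(2), with $U=T_Y$, gives $g(V)\subset\phi(T)$. Take any minimal lc center $W\subset\pi(V)$.

(2) Choose a minimal lc center $V$ of $(Y,B_Y)$ with $\pi(V)=W$, an lc center $U$ with $\pi(U)=T$, and $z\in\phi(W)$. In the chain given by Theorem \ref{thm:links}(2) we have $\pi(V_q)\ne W$. Let $a$ be the first index with $\pi(V_{a+1})\neq W$. As $W$ is minimal, the stratum $\pi(U_a)$ strictly contains $W$, and its image in $Z$ is $\phi(W)$. Take $S\subset\pi(U_a)$ covering $W$.

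(3) Applying Theorem \ref{thm:links}(2) to $\pi$ and to the generic point of $T$, we get:
\begin{itemize}
\item[$(*)$] if $U$ is a stratum of $(Y,B_Y)$ and $T\subset\pi(U)$ is an lc center, then $U$ contains an lc center with image $T$.
\end{itemize}
Let $U$ be a stratum which is minimal subject to $\pi(U)=S$. Adjunction gives a dlt Calabi--Yau pair $(U,B_U)$, whose lc centers are the strata strictly contained in $U$. By $(*)$, their images are exactly the lc centers strictly contained in $S$. Since $S$ covers $W$, each of these is equal to $W$ or disjoint from $W$. If the second case occurs, then $\lfloor B_U\rfloor$ is disconnected. By Theorem \ref{thm:links}(1), the pair $(U,B_U)$ then has only two lc centers.
\end{proof}

\begin{definition}
Two distinct minimal lc centers $W,W'$ of a Calabi--Yau pair are \emph{neighbors} if $W'$ lies in a stratum which covers $W$.
\end{definition}

By Lemma \ref{lem:centers}(3), such a stratum also covers $W'$. So we have defined a graph whose vertices are the minimal lc centers. For a toric pair it is the edge graph of the moment polytope.

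\begin{lemma}\label{lem:graph}
Let $(X,B)$ be a $\Qq$-factorial Calabi--Yau pair of dimension $n$, and $W$ a minimal lc center.
\begin{enumerate}
\item At most $n$ components of $\lfloor B\rfloor$ contain $W$.
\item If $W'$ is a neighbor of $W$, then at most one component of $\lfloor B\rfloor$ contains $W'$ but not $W$.
\item If $X$ has quotient singularities or $(X,B)$ is dlt, then $W$ has at most $n$ neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from Theorem \ref{thm:sum}.

(2) Let $S\supset W'$ cover $W$, and suppose that $D_1\neq D_2$ are two such components. Neither contains $S$, and $S\cap D_1=W'$ by Lemma \ref{lem:centers}(3). Both $S$ and $D_1$ are strata of $(X,B-D_2)$, so $W'$ is an lc center of $(X,B-D_2)$. As $D_2$ is $\Qq$-Cartier and contains $W'$, the pair $(X,B)$ is not lc, a contradiction.

(3) Let $S_1,\dots,S_e$ be the strata covering $W$. By Lemma \ref{lem:centers}(3) it suffices to show that $e\le n$. We may assume that no $S_a$ is $X$, since otherwise $e=1$. Near $W$ we have $S_a\cap S_b=W$ for $a\ne b$.

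In both cases $X$ has quotient singularities at a general point of $W$. Let $q:\tilde U\to X$ be a smooth chart there, that is, a quotient by a finite group acting freely in codimension one, followed by an \'etale map. The pair $(\tilde U,q^*B)$ is lc, and the reduced preimage $\tilde S_a$ of $S_a$ is a union of lc centers of dimension $\dim S_a$ (see the proof of \cite[Proposition 5.20]{KM98}). Let $u$ be a smooth point of the reduced preimage $\tilde W$ of $W$.

Since $\tilde S_1\cup\dots\cup\tilde S_a$ is seminormal, the scheme $\tilde S_a\cap\bigcup_{b<a}\tilde S_b$ is reduced. For $a\ge2$ it therefore equals $\tilde W$ near $u$. Hence the Zariski tangent spaces satisfy
$$T_u\tilde S_a\cap\sum_{b<a}T_u\tilde S_b\subset T_u\tilde W .$$
The subspaces $T_u\tilde S_a/T_u\tilde W$ of $T_u\tilde U/T_u\tilde W$ are thus linearly independent. They are nonzero because $\dim S_a>\dim W$. So $e\le n$.
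\end{proof}

\section{A distance theorem for lc centers}

In this section $X$ is any $\Qq$-factorial klt Fano variety, and $L:=-mK_X$ is Cartier. We fix a Calabi--Yau pair $(X,B)$ with $\lfloor B\rfloor=D_1+\dots+D_N$, where the $D_i$ are prime and $N\ge1$.

Let $W$ be a minimal lc center. Denote by $d_i(W)$ the distance, in the graph of minimal lc centers, from $W$ to the set of vertices contained in $D_i$. Put $\ell_i(W):=0$ if $W\subset D_i$, and otherwise
$$\ell_i(W):=\sup\{t\in\Qq_{\ge0}\mid W\not\subset\Bb(L-tD_i)\}.$$
In the second case $0<\ell_i(W)<\infty$, as $L$ is ample.

\begin{theorem}\label{thm:distance}
With this notation the following hold.
\begin{enumerate}
\item For every minimal lc center $W$, the $\ell_i(W)$ are integers and
$$W\not\subset\Bb\Bigl(L-\sum_i\ell_i(W)D_i\Bigr).$$
\item $d_i(W)\le\ell_i(W)$ for all $W$ and $i$.
\item There is a minimal lc center $W$ with $\sum_i\ell_i(W)\le mN$.
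\end{enumerate}
\end{theorem}

We first describe how lc centers enter a base locus. Let $F\neq0$ be an effective $\Qq$-divisor supported on $\lfloor B\rfloor$. Since $X$ is a Mori dream space, there are rational numbers $0=t_0<t_1<\dots<t_r$ and birational contractions
$$X=X_1\dashrightarrow X_2\dashrightarrow\cdots\dashrightarrow X_r$$
with the following properties. We write $L_j,F_j,B_j$ for the pushforwards to $X_j$.
\begin{itemize}
\item $X_j$ is the ample model of $L-tF$ for $t_{j-1}<t<t_j$. For rational $t\in[t_{j-1},t_j]$, the divisors $L-tF$ and $L_j-tF_j$ have the same sections in sufficiently divisible degrees.
\item $L_j-t_jF_j$ is semiample and defines a contraction $\phi_j:X_j\to Z_j$. It is birational for $j<r$, and $\Exc(\phi_r)=X_r$.
\item $X_j\dashrightarrow X_{j+1}$ is an open embedding on $X_j\setminus\Exc(\phi_j)$.
\end{itemize}
This is the $(-F)$-MMP with scaling of $L$, in which all steps with the same scaling number are taken at once. The divisor $F_j$ is $\Qq$-Cartier and $\phi_j$-ample. Each $(X_j,B_j)$ is a Calabi--Yau pair crepant to $(X,B)$.

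For an lc center $S$ disjoint from $F$, let $j(S)$ be the first index $j$ such that $\Exc(\phi_j)$ meets the transform of $S$. Then $X\dashrightarrow X_{j(S)}$ is an isomorphism near $S$, and we use it to identify $S$ with its transform.

\begin{lemma}\label{lem:touch}
Let $S$ be an lc center disjoint from $F$, and $j:=j(S)$.
\begin{enumerate}
\item There is a minimal lc center $W\subset S$ with $\phi_j(W)\subset\phi_j(F_j)$. It satisfies $W\subset\Exc(\phi_j)$ and $j(W)=j$.
\item Suppose that $S=W$ is minimal, and let $t\in\Qq_{\ge0}$. Then $\Bb(L-tF)$ is disjoint from $W$ if $t\le t_j$, and contains $W$ if $t>t_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some positive-dimensional fiber of $\phi_j$ meets $S$. It also meets a component of the $\phi_j$-ample divisor $F_j$, and this component is an lc center. Lemma \ref{lem:centers}(1) now gives $W$. The fiber through any point of $W$ is connected and meets the disjoint sets $W$ and $F_j$, so it has positive dimension. Hence $W\subset\Exc(\phi_j)$ and $j(W)=j$.

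(2) If $t\le t_j$, then $t\in[t_{a-1},t_a]$ for some $a\le j$. The divisor $L_a-tF_a$ is semiample and $X\dashrightarrow X_a$ is an isomorphism near $W$. This gives the first assertion. If $t>t_j$, then $L_j-tF_j$ is negative on the curves contracted by $\phi_j$. So every effective $\Qq$-divisor in its class contains $\Exc(\phi_j)$, and hence $W$. Apply this to the pushforward of any effective $\Qq$-divisor in the class of $L-tF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}(1)]
Let $I:=\{i\mid W\not\subset D_i\}$, which we may assume to be nonempty. The divisor $D':=\sum_{i\in I}D_i$ is disjoint from $W$.

Let $\sigma\subset\Pic(X)_\Rr$ be the cone generated by the effective divisors whose support does not contain $W$. It is rational polyhedral, because it is spanned by the degrees of those generators of the Cox ring whose divisors do not contain $W$. A $\Qq$-divisor $M$ has its class in $\sigma$ if and only if $W\not\subset\Bb(M)$. Thus
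$$P:=\Bigl\{\tau\in\Rr^I_{\ge0}\Bigm| L-\sum_{i\in I} \tau_iD_i\in\sigma\Bigr\}$$
is a rational polytope. It contains a neighborhood of $0$ in $\Rr^I_{\ge0}$. Since $D_i\in\sigma$ for $i\in I$, it is stable under decreasing coordinates within $\Rr^I_{\ge0}$. We have to show that $P$ is a box with integral sides.

Fix $k_0$ such that $H^0(W,kL|_W)\ne0$ for all $k\ge k_0$. We claim that
\begin{equation}\label{eq:step}
k\ge k_0,\quad p\in\Zz^I\cap\operatorname{int}(kP)\quad\Longrightarrow\quad p+(1,\dots,1)\in kP.
\end{equation}
Put $F:=\frac1k\sum p_iD_i$ and $M:=kL-\sum_{i\in I}(p_i+1)D_i$. There is a rational $t>1$ with $L-tF\in\sigma$. By Lemma \ref{lem:touch}(2), $\Bb(L-tF)$ is disjoint from $W$. So we can choose a general $0\le E\sim_\Qq\frac kt(L-tF)$ such that, for $\Theta:=B-D'+E$, the pair $(X,\Theta)$ is lc near $W$ and has $W$ as a minimal lc center. The divisor
$$M-(K_X+\Theta)\sim_\Qq k(1-1/t)L$$
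is ample.

Next we break ties. Choose $a$ such that $\mathcal I_W(aL)$ is globally generated, and let $G$ be the divisor of a general section. For rational $0<\epsilon\ll1$, let $\eta$ be the lc threshold of $G$ with respect to $(X,(1-\epsilon)\Theta)$ near $W$. Then $\eta\to0$ as $\epsilon\to0$. On a fixed log resolution, the threshold is computed by lc places of $(X,\Theta)$ whose centers lie in $W$, and these centers equal $W$ by minimality. Put $\Theta':=(1-\epsilon)\Theta+\eta G$. Then $M-(K_X+\Theta')$ is ample, and near $W$ the pair $(X,\Theta')$ is lc with non-klt locus $W$. Its multiplier ideal there is $\mathcal I_W$.

Let $\mu:Y\to X$ be a log resolution, and set
$$\mathcal F:=\mu_*\Oo_Y\bigl(K_Y+\lceil\mu^*(M-K_X-\Theta')\rceil\bigr)\subset\Oo_X(M).$$
Kawamata--Viehweg vanishing gives $H^1(X,\mathcal F)=0$. Near $W$ the Weil divisor $M$ equals the Cartier divisor $kL$, and $\mathcal F=\mathcal I_W(kL)$. So $\Oo_W(kL)$ is a direct summand of $\Oo_X(M)/\mathcal F$. A nonzero section of it lifts to a section of $\Oo_X(M)$ which does not vanish identically on $W$. This proves \eqref{eq:step}.

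Now consider a facet of $P$ which does not lie in a coordinate hyperplane. It is given by an inequality $\langle\gamma,\tau\rangle\le b$, with $\gamma\in\Zz^I_{\ge0}$ primitive. Let $\tau^*$ be a point in its relative interior. For every $k$ there is a $p\in\Zz^I$ with $\langle\gamma,p\rangle=\lceil kb\rceil-1$, whose distance from $k\tau^*$ is bounded independently of $k$. For $k\gg0$ this point lies in the interior of $kP$. By \eqref{eq:step},
$$\lceil kb\rceil-1+\sum_i\gamma_i\le kb .$$
Hence $\sum\gamma_i=1$ and $kb\in\Zz$. As this holds for all $k\gg0$, we have $b\in\Zz$. Therefore $P=\prod_{i\in I}[0,\ell_i(W)]$, with $\ell_i(W)\in\Zz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}(2)]
By (1) and induction on $\ell_i(W)$, it suffices to show that a minimal lc center $W\not\subset D_i$ has a neighbor $W'$ with $\ell_i(W')<\ell_i(W)$.

Run the MMP above with $F=D_i$, and let $j:=j(W)$. By Lemma \ref{lem:touch}, we have $\ell_i(W)=t_j$ and $\phi_j(W)\subset\phi_j(F_j)$. By Lemma \ref{lem:centers}(2), there is a stratum $S_j$ of $(X_j,B_j)$ which covers $W$ and satisfies $\phi_j(S_j)=\phi_j(W)$. In particular $\phi_j$ is not finite on $S_j$. As $X\dashrightarrow X_j$ is an isomorphism near $W$, the birational transform $S\subset X$ of $S_j$ is a stratum covering $W$.

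If $S$ meets $D_i$, let $W'$ be a minimal lc center in $S\cap D_i$. It is a neighbor of $W$, and $\ell_i(W')=0$.

Suppose that $S$ is disjoint from $D_i$. Clearly $j(S)\le j$. If equality held, then $S\cong S_j$, and the restriction of $L_j-t_jF_j$ to $S_j$ would be the ample divisor $L|_S$. Then $\phi_j$ would be finite on $S_j$, which is not the case. So $j(S)<j$. Lemma \ref{lem:touch} gives a minimal lc center $W'\subset S$ with $\ell_i(W')=t_{j(S)}<t_j$, and this is the required neighbor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}(3)]
Consider the finitely generated normal domain
$$R:=\bigoplus_{(k,p)\in\Zz\times\Zz^N}H^0\Bigl(X,kL+\sum p_iD_i\Bigr)\,x_0^kx_1^{p_1}\cdots x_N^{p_N}\subset\Cc(X)[x_0^{\pm1},\dots,x_N^{\pm1}],$$
and let $\mathcal X:=\Spec R$. Let $q:\mathcal U\to X_{\rm reg}$ be the $\mathbb G_m^{N+1}$-torsor defined by $L,D_1,\dots,D_N$. Localizing $R$ at sections of multiples of the ample divisor $L$, we see that $\mathcal U$ is an open subset of $\mathcal X$. Its complement has codimension at least two, because $H^0(\mathcal U,\Oo_{\mathcal U})=R$.

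Let $\mathcal B$ be the closure of $q^*B$ in $\mathcal X$. For $1\le i\le N$ we have $x_i\in R$, and $\divv(x_i)$ is the closure of $q^*D_i$. For sufficiently divisible $k$ there is a section $s_B\in H^0(X,kL)\subset R$ whose divisor on $X$ is $kmB$. Its divisor on $\mathcal X$ is $km\mathcal B$. So $\mathcal B$ is $\Qq$-Cartier and $\mathcal B\ge\sum_{i=1}^N\divv(x_i)$.

Let $\omega$ be a rational $a$-canonical form on $X$ with divisor $-aB$, and put
$$\Omega:=\omega\otimes(d\log x_0\wedge\dots\wedge d\log x_N)^{\otimes a}.$$
Since $\omega$ has top degree, $\Omega$ is unchanged if we multiply the $x_i$ by nonzero rational functions on $X$. Using local trivializations of $q$, we find that its divisor on $\mathcal X$ is $-a\mathcal B$. Hence $K_{\mathcal X}$ is $\Qq$-Cartier, and $(\mathcal X,\mathcal B)$ is crepant birational to the product of $(X,B)$ with the toric pair on $(\Pp^1)^{N+1}$. In particular $(\mathcal X,\mathcal B)$ is lc. The lc centers of the product project onto strata of $(X,B)$. So the restriction to $\Cc(X)$ of any lc place of $(\mathcal X,\mathcal B)$ is centered at a stratum.

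The ideal $\mathfrak a:=(x_1,\dots,x_N)\subset R$ is proper, since its part of degree zero is generated by the spaces $H^0(X,-D_i)=0$. Its lc threshold on $\mathcal X$ is at most $N$. Indeed, otherwise $(\mathcal X,b\sum_{j=0}^{N}G_j)$ would be lc for some $b\in(\frac N{N+1},1)$, where the $G_j$ are cut out by general linear combinations of $x_1,\dots,x_N$. All the $G_j$ contain a common subvariety of codimension at most $N$, and this contradicts Theorem \ref{thm:sum}.

So there is a divisorial valuation $w$ over $\mathcal X$ with $e:=w(\mathfrak a)>0$ and $A_{\mathcal X}(w)\le Ne$. As $(\mathcal X,\mathcal B)$ is lc,
$$Ne\le\sum_{i=1}^Nw(x_i)\le w(\mathcal B)\le A_{\mathcal X}(w)\le Ne.$$
Thus $w$ is an lc place of $(\mathcal X,\mathcal B)$ and $w(\mathcal B)=Ne$. Let $S$ be the stratum at which $w|_{\Cc(X)}$ is centered, and let $W\subset S$ be a minimal lc center.

By (1), for sufficiently divisible $k$ there is a section $s\in H^0(X,kL)$ which does not vanish identically on $W$ and whose divisor is at least $k\sum\ell_i(W)D_i$. In $R$ it is divisible by $\prod x_i^{k\ell_i(W)}$. The function $s_B/s\in\Cc(X)$ is regular at the generic point of $S$, so $w(s_B/s)\ge0$. We conclude that
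$$ke\sum_i\ell_i(W)\le w(s)\le w(s_B)=kmNe,$$
as required.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Since $X$ is a klt Fano variety, the nef divisor $-(K_X+B)$ is semiample. Add to $B$ a general member of $|-a(K_X+B)|$ with coefficient $1/a$, for a sufficiently divisible $a\ge2$. This preserves the hypotheses and $\lfloor B\rfloor$, so we may assume that $(X,B)$ is Calabi--Yau. We may also assume that $\lfloor B\rfloor$ has $N\ge1$ components.

By Theorem \ref{thm:distance}, there is a minimal lc center $W$ with $\sum_id_i(W)\le mN$. Let $N_k$ be the number of $i$ with $d_i(W)=k$. By Lemma \ref{lem:graph}(1), $N_0\le n$.

Let $k\ge1$. By Lemma \ref{lem:graph}(3), at most $n(n-1)^{k-1}$ vertices are at distance $k$ from $W$. For each of them, fix a neighbor at distance $k-1$. If $d_i(W)=k$, then $D_i$ contains one of these vertices but not its chosen neighbor. Lemma \ref{lem:graph}(2) now gives $N_k\le n(n-1)^{k-1}$. Therefore
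$$N\le\sum_{i=1}^N\bigl(m+1-d_i(W)\bigr)\le\sum_{k=0}^m(m+1-k)N_k\le\Phi(n,m),$$
which proves the theorem.
\end{proof}

For the examples we use the dictionary between polytopes and toric varieties \cite{CLS11}. The following lemma applies the standard wedge construction, which replaces a facet by several facets, to put all facets at the same lattice distance from a given point.

\begin{lemma}\label{lem:split}
Let $P$ be a simple rational polytope. Suppose that it is cut out in its affine span by rational affine functions $f_\alpha\ge0$ and $h_\beta\ge0$, one for each facet, all of which are integral at the vertices. Let $o$ be a rational interior point, and write $f_\alpha(o)=a_\alpha/b_\alpha$ with $a_\alpha,b_\alpha$ positive integers. Assume that there is at least one $h_\beta$, and that
\begin{enumerate}
\item $h_\beta(o)=m$ for all $\beta$,
\item each $h_\beta$ takes the value $1$ at some vertex, and
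\item the facets $\{h_\beta=0\}$ are pairwise disjoint.
\end{enumerate}
Then there is a $\Qq$-factorial toric Fano variety of Gorenstein index $m$ and dimension $\dim P+\sum_\alpha(2a_\alpha-1)$, with pairwise disjoint invariant prime divisors indexed by the $\beta$.
\end{lemma}

\begin{proof}
Introduce variables $z_{\alpha j}$ for $1\le j\le 2a_\alpha$, and put
$$\hat P:=\Bigl\{(p,z)\Bigm| p\in P,\ z_{\alpha j}\ge0,\ \sum_jz_{\alpha j}=2mb_\alpha f_\alpha(p)\Bigr\}.$$
The fibers of $\hat P\to P$ are products of simplices. So $\hat P$ has the stated dimension, and its facets are cut out by the $z_{\alpha j}$ and the $h_\beta$.

The polytope $\hat P$ is the convex hull of the faces obtained by setting, for each $\alpha$, all but one of the $z_{\alpha j}$ equal to zero. Each of these faces maps isomorphically onto $P$. Hence a vertex of $\hat P$ consists of a vertex of $P$ and a vertex of the fiber over it. It follows that all $z_{\alpha j}$ and $h_\beta$ are integral at the vertices of $\hat P$. As $P$ is simple, exactly $\dim P+\sum(2a_\alpha-1)$ of them vanish at each vertex, so $\hat P$ is simple.

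All these functions have the value $m$ at $\hat o:=(o,(m,\dots,m))\in\hat P$. Take $\hat o$ as the origin of the affine span of $\hat P$, and let $\Lambda$ be the lattice on which the linear parts $u$ of the functions are integral. Then $\hat P$ is a lattice polytope defined by the inequalities $u\ge-m$.

Each $u$ is primitive. For $z_{\alpha j}$, use the vector of $\Lambda$ which raises $z_{\alpha j}$ by one and lowers some other $z_{\alpha j'}$ by one. For $h_\beta$, use the difference of two vertices at which $h_\beta$ is $1$ and $0$.

So the normal fan of $\hat P$ defines a $\Qq$-factorial toric variety $X$ on which $-mK_X$ is ample and Cartier, with polytope $\hat P$. If $m'K_X$ is Cartier, then $\frac{m'}m\hat P$ is a lattice polytope, and the two vertices just used show that $m$ divides $m'$. Finally, the facets $\{h_\beta=0\}$ of $\hat P$ are pairwise disjoint, and hence so are the corresponding divisors.
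\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $k:=m-1\ge1$ and $r:=\lfloor n/(40m)\rfloor\ge\max\{m,5\}$. We will cut off $r^m$ vertices from a bundle of simplices, and apply Lemma \ref{lem:split}.

\emph{The polytope.} Let $C$ be the simplex with vertices labelled $0,1,\dots,r,*$ and barycentric coordinates $t_0,t_1,\dots,t_r,t_*$. Define
$$s:=3-2t_0,\qquad\lambda_a:=2+2\sum_{i=1}^rt_i-4t_a\quad(1\le a\le r).$$
The function $s$ is $1$ at the vertex $0$ and $3$ at the other vertices. The function $\lambda_a$ is $0$ at the vertex $a$, it is $2$ at the vertices $0$ and $*$, and it is $4$ at the others. Let
$$Q:=\Bigl\{(t,y)\Bigm|t\in C,\ y_{j,i}\ge0,\ \sum_{i=0}^ry_{j,i}=s\ \text{ for }1\le j\le k\Bigr\}.$$
Since $s>0$ on $C$, the polytope $Q$ is combinatorially a product of $k+1$ simplices. Its facets are cut out by the coordinates $t_b$ and $y_{j,i}$. Its vertices are indexed by the pairs $(b,J)$, where $b$ is a vertex of $C$ and $J\in\{0,\dots,r\}^k$. At $(b,J)$ we have $t_b=1$ and $y_{j,J_j}=s$.

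For each of the $r^m$ vertices $\beta=(a,I)$ with $1\le a\le r$ and $I\in\{1,\dots,r\}^k$, put
$$h_\beta:=\lambda_a+\sum_{j=1}^k(s-y_{j,I_j})-1 .$$
Then $h_\beta+1$ vanishes at $\beta$ and is at least $2$ at every other vertex. So $Q\cap\{h_\beta\le0\}$ is a simplex, whose vertices are $\beta$ and one point on each edge through $\beta$. These cut points are as follows.
\begin{center}
\begin{tabular}{l|c|l}
other end of the edge & $h_\beta+1$ there & cut point\\ \hline
$(0,I)$ & $2$ & $t_a=t_0=1/2$, \ $s=2$\\
$(*,I)$ & $2$ & $t_a=t_*=1/2$, \ $s=3$\\
$(b,I)$, \ $1\le b\le r$, $b\ne a$ & $4$ & $t_a=3/4$, \ $t_b=1/4$, \ $s=3$\\
$(a,J)$, \ $J_j\ne I_j$ for one $j$ & $3$ & $t_a=1$, \ $y_{j,I_j}=2$, \ $y_{j,J_j}=1$
\end{tabular}
\end{center}
All the functions $4t_b$, $s$, $y_{j,i}$ and $\lambda_b$ are integral at these points and at the vertices of $Q$. Hence so is every $h_{\beta'}$.

If $\beta'\ne\beta$, then $h_{\beta'}+1\ge2$ at each cut point of $\beta$. This is clear unless the other end of the edge is $\beta'$. In that case the value is $\frac34\cdot4$ or $\frac23\cdot3$. So the simplices $Q\cap\{h_\beta\le0\}$ are pairwise disjoint. It follows that
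$$P:=Q\cap\bigcap_\beta\{h_\beta\ge0\}$$
is a simple polytope, whose vertices are the cut points and the remaining vertices of $Q$. Take for the $f_\alpha$ the functions $4t_b$ and $y_{j,i}$. We have checked the integrality hypothesis and condition (3) of Lemma \ref{lem:split}. Condition (2) holds because $h_{(a,I)}=1$ at the vertex $(0,I)$.

\emph{The interior point.} Set
$$\eta:=\frac{k}{(4k+2)r},\qquad\epsilon:=\frac{\eta}{r-2}.$$
Let $o$ be the point with coordinates
$$t_i=\epsilon,\quad t_*=(r-4)\epsilon,\quad t_0=1-2\eta,\quad y_{j,i}=\frac1r,\quad y_{j,0}=4\eta\qquad(1\le i\le r).$$
These numbers are positive, and the $t$-coordinates add up to $1$. At $o$ we have $s=1+4\eta=\sum_{i=0}^ry_{j,i}$ and $\lambda_a=2+2\eta$. Thus, for every $\beta$,
$$h_\beta(o)=1+2\eta+k\Bigl(1+4\eta-\frac1r\Bigr)=k+1+(4k+2)\eta-\frac kr=m .$$
So $o$ is an interior point of $P$, and condition (1) holds.

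\emph{The dimension.} We may take the following numerators $a_\alpha$, where $1\le i\le r$.
\begin{center}
\begin{tabular}{c|ccccc}
$f_\alpha$ & $4t_i$ & $4t_*$ & $4t_0$ & $y_{j,i}$ & $y_{j,0}$\\ \hline
$a_\alpha$ & $4k$ & $4k(r-4)$ & $4((2k+1)r-k)$ & $1$ & $2k$
\end{tabular}
\end{center}
Since $r\ge k$, we get $\sum a_\alpha\le(17k+4)r+2k^2\le19mr$. There are more than $\dim P$ functions $f_\alpha$. So the variety given by Lemma \ref{lem:split} has dimension $n_0<38mr\le n$. Its product with $\Pp^{n-n_0}$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:toric}]
Let $X$ be a $\Qq$-factorial toric Fano $n$-fold of Gorenstein index $m$. It has quotient singularities, and with its toric boundary it is a Calabi--Yau pair. The invariant prime divisors span $N^1(X)$, and the relations among them form a space of dimension $n$. Theorem \ref{thm:upper} therefore gives
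$$\delta(X)\le\rho(X)\le\Phi(n,m)-n .$$

Conversely, let $E_1,\dots,E_e$ be the disjoint divisors of Theorem \ref{thm:lower}. The classes of $E_2,\dots,E_e$ restrict to zero on $E_1$, and they span a space of dimension at least $e-1-n$. For this variety,
$$\rho(X)\ge\delta(X)\ge\lfloor n/(40m)\rfloor^m-n-1 .$$
Both bounds have order $n^m$, since $m\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:picard}]
The kernel of $\operatorname{Cl}(X)\to\operatorname{Cl}(X\setminus\lfloor B\rfloor)$ is generated by the components of $\lfloor B\rfloor$. Now apply Theorem \ref{thm:upper}.
\end{proof}

The assumption that $X$ has quotient singularities or that $(X,B)$ is dlt enters only through Lemma \ref{lem:graph}(3), and we do not know whether Theorem \ref{thm:upper} needs it. We also do not know whether the order $n^m$ is attained by terminal Fano varieties.

\begin{thebibliography}{99}

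\bibitem{Amb11} F.~Ambro. Basic properties of log canonical centers. In \emph{Classification of algebraic varieties}, EMS Ser. Congr. Rep., pages 39--48. Eur. Math. Soc., 2011.

\bibitem{BCHM10} C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~M\textsuperscript{c}Kernan. Existence of minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.}, 23:405--468, 2010.

\bibitem{BMSZ18} M.~V. Brown, J.~M\textsuperscript{c}Kernan, R.~Svaldi, and H.~R. Zong. A geometric characterization of toric varieties. \emph{Duke Math. J.}, 167:923--968, 2018.

\bibitem{Cas06} C.~Casagrande. The number of vertices of a Fano polytope. \emph{Ann. Inst. Fourier}, 56:121--130, 2006.

\bibitem{Cas12} C.~Casagrande. On the Picard number of divisors in Fano manifolds. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 45:363--403, 2012.

\bibitem{CLS11} D.~A. Cox, J.~B. Little, and H.~K. Schenck. \emph{Toric varieties}. Amer. Math. Soc., 2011.

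\bibitem{Deb03} O.~Debarre. Fano varieties. In \emph{Higher dimensional varieties and rational points}, Bolyai Soc. Math. Stud. 12, pages 93--132. Springer, 2003.

\bibitem{DN14} G.~Della Noce. On the Picard number of singular Fano varieties. \emph{Int. Math. Res. Not.}, 2014(4):955--990, 2014.

\bibitem{GH15} G.~Gagliardi and J.~Hofscheier. Gorenstein spherical Fano varieties. \emph{Geom. Dedicata}, 178:111--133, 2015.

\bibitem{HH19} C.~D. Hacon and J.~Han. On a connectedness principle of Shokurov--Koll\'ar type. \emph{Sci. China Math.}, 62:411--416, 2019.

\bibitem{HN26} Z.~He and B.~Nill. Gorenstein toric Fano $d$-varieties have Picard ranks at most $2d$. arXiv:2611.21074, 2026.

\bibitem{HK00} Y.~Hu and S.~Keel. Mori dream spaces and GIT. \emph{Michigan Math. J.}, 48:331--348, 2000.

\bibitem{Kol13} J.~Koll\'ar. \emph{Singularities of the minimal model program}. Cambridge Univ. Press, 2013.

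\bibitem{K92} J.~Koll\'ar et al. \emph{Flips and abundance for algebraic threefolds}. Ast\'erisque 211, 1992.

\bibitem{KK10} J.~Koll\'ar and S.~J. Kov\'acs. Log canonical singularities are Du Bois. \emph{J. Amer. Math. Soc.}, 23:791--813, 2010.

\bibitem{KM98} J.~Koll\'ar and S.~Mori. \emph{Birational geometry of algebraic varieties}. Cambridge Univ. Press, 1998.

\bibitem{Nik90} V.~V. Nikulin. Del Pezzo surfaces with log-terminal singularities. III. \emph{Math. USSR-Izv.}, 35:657--675, 1990.

\bibitem{Pas08} B.~Pasquier. Vari\'et\'es horosph\'eriques de Fano. \emph{Bull. Soc. Math. France}, 136:195--225, 2008.

\bibitem{VK85} V.~E. Voskresenskij and A.~A. Klyachko. Toroidal Fano varieties and root systems. \emph{Math. USSR-Izv.}, 24:221--244, 1985.

\end{thebibliography}

\end{document}
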